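\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Far}{Far}

\title{Optimality of even unimodular lattices among\\ well-distributed distance sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A set of $n$ points in $\R^d$ is well-distributed if the ratio of its largest distance to its smallest is $O(n^{1/d})$. For every sufficiently large $d$, we prove that a well-distributed set with $s$ distances has at most $(1+o(1))(\pi s/2)^{d/2}/\Gamma(d/2+1)$ points as $s\to\infty$. When $8$ divides $d$, this is attained by a ball in any even unimodular lattice. Every well-distributed set that comes within a factor $3$ of the bound is similar to a dense subset of a lattice box.
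\end{abstract}

\textbf{Key words}: Distance sets, distinct distances, lattices, isodiametric inequality.

\section{Introduction}

Write $A(X)$ for the set of distances between distinct points of a finite set $X\subset\R^d$. If $|A(X)|=s$, then $X$ is an \emph{$s$-distance set}. Similar sets are regarded as \emph{isomorphic}. The basic problem of the subject asks for the largest size $g_d(s)$ of an $s$-distance set in $\R^d$, and for the shape of the largest sets. For $d,s\ge2$, exact answers have been published in finitely many cases, see \cite{Bu,EF96,SO20}. For example, Nozaki and Shinohara \cite{NS} proved that $g_3(5)=20$, with the dodecahedron as the only optimal set.

For fixed $d$ and growing $s$, this is the distinct distances problem of Erd\H{o}s \cite{E46}. After the work of Guth and Katz \cite{GK} in $\R^2$ and of Tidor, Yu and Zakharov \cite{TYZ} in $\R^3$, the order of magnitude was recently found in all dimensions above two.

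\begin{theorem}[\cite{OAI}]\label{thm:known}
For each $d\ge3$ there is a constant $C_d$ such that $g_d(s)\le C_ds^{d/2}$.
\end{theorem}

This leaves open both the leading constant and the shape of the optimal sets. Erd\H{o}s \cite{E86} asked, in the plane, whether such sets have lattice structure, see \cite{Sh}. Conway and Sloane \cite{CS} compared lattices with one another, and found that for $d\ge3$ the even lattices of least determinant are the best. Let $\omega_d$ be the volume of the unit ball, and put
\[
\kappa_d=2^{-d/2}\omega_d=\frac{(\pi/2)^{d/2}}{\Gamma(d/2+1)}.
\]
A ball in an even unimodular lattice gives about $\kappa_ds^{d/2}$ points with at most $s$ distances. It is not obvious that this cannot be beaten. Boxes in rings of algebraic integers also give order $s^{d/2}$, and such constructions have disproved the unit distance conjecture (see the introduction of \cite{TYZ}).

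Call $Y\subset\R^d$ \emph{$K$-well-distributed} if $\max A(Y)\le K|Y|^{1/d}\min A(Y)$. This is essentially the class of homogeneous sets studied in \cite{ST,SV}, and it contains the lattice and number field constructions. Let $\mathcal X_d^K(s)$ be the family of sets $X\subset\R^d$ with at most $s$ distances that have a $K$-well-distributed subset of at least $|X|/K$ points. Let $g_d^K(s)$ be the largest size of a member. Our main theorem answers both questions for this class.

\begin{theorem}\label{thm:main}
There is an absolute constant $d_0$ such that the following hold for all fixed $d\ge d_0$ and $K\ge\sqrt d$.
\begin{itemize}
\item[{\rm(1)}] If $8\mid d$, then $g_d^K(s)=(1+o(1))\kappa_ds^{d/2}$ as $s\to\infty$. For the other $d$,
\[(\tfrac12-o(1))\kappa_ds^{d/2}\le g_d^K(s)\le(1+o(1))\kappa_ds^{d/2}.\]
\item[{\rm(2)}] There is $C=C(d,K)$ such that, for $s\ge C$, every $X\in\mathcal X_d^K(s)$ with $|X|\ge\frac13\kappa_ds^{d/2}$ is isomorphic to a subset of diameter at most $C\sqrt s$ of a lattice $\sqrt{a_1}\Z\times\dots\times\sqrt{a_d}\Z$, where the $a_i$ are positive integers at most $C$.
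\end{itemize}
\end{theorem}

Thus $n$ well-distributed points determine at least $(2-o(1))(n/\omega_d)^{2/d}$ distances, and the constant is best possible when $8\mid d$. We have not removed the distribution hypothesis, so the asymptotics of $g_d(s)$ itself remains open. For $d\ge d_0$ and $8\mid d$, it would now follow if optimal sets were shown to have a well-distributed subset of positive proportion. We have not computed $d_0$. Theorem~\ref{thm:known} is not used in the proofs.

There are two key steps. The first says that number fields account for all examples of the right order.

\begin{theorem}\label{thm:structure}
Let $d\ge d_0$ and $K\ge1$. For infinitely many $s$, let $X_s\subset\R^d$ have at most $s$ distances and contain a $K$-well-distributed set of at least $s^{d/2}/K$ points. Then there are a number field $F\subset\R$ of degree $g$ with ring of integers $\cO$, positive numbers $a_1,\dots,a_d\in\cO$, and a constant $C$ such that, along a subsequence, $X_s$ is isomorphic to a subset of
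\[
\{(\sqrt{a_1}x_1,\dots,\sqrt{a_d}x_d)\mid x_i\in\cO,\ |\sigma x_i|\le Cs^{1/(2g)}\text{ for all }\sigma:F\to\mathbb C\}.
\]
\end{theorem}

The second strengthens the isodiametric inequality, which is the case $\cA=[0,t]$.

\begin{theorem}\label{thm:iso}
Let $d\ge d_0$, and let $\Omega\subset\R^d$ and $\cA\subset\R$ be measurable, with $\Omega$ bounded. If $\|x-y\|^2\in\cA$ for almost all $(x,y)\in\Omega^2$, then $\vol\Omega\le\omega_d(|\cA|/4)^{d/2}$, where $|\cA|$ is the Lebesgue measure.
\end{theorem}

Several tools come from earlier work. Counting isosceles triangles through rich bisectors is standard, see \cite{LSZ,ST,SV}. The way the field $F$ appears parallels Meyer's theorem on Pisot sets \cite{Me}. The Fourier bound \eqref{eq:decay} is the analogue of the finite field estimate in \cite{IR}, and the circle method was applied to distances in dense sets of integer points by Magyar \cite{Ma}.

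In section 2, we count rich flats. In section 3, we show that few distances force a small sumset. Section 4 constructs the field and proves Theorem~\ref{thm:structure}. Section 5 proves Theorem~\ref{thm:iso} and extends it to all places of $F$. In section 6, we transfer this inequality to finite sets and prove Theorem~\ref{thm:main}.

\section{Rich flats and their number}

In sections 2--4 we fix a sequence as in Theorem~\ref{thm:structure}, and write $X=X_s$ and $R=\sqrt s$. Statements concern all sufficiently large $s$. The constants $c,C$ and those in $O,\lesssim,\asymp$ may depend on $d$, $K$ and the sequence, but not on $s$. The letter $C_0$ denotes absolute constants. We write $kS$ for the $k$-fold sumset and $q\cdot S$ for the dilate.

Rescale so that the well-distributed subset has least distance $\sqrt d$. If it has more than $R^d$ points, keep only those in a most populated cube of side $R$. After a translation we obtain $Y\subset X\cap[0,L)^d$ with $n=|Y|\asymp R^d$, where $L\asymp R$ is a power of $2$. Each cube of the unit grid contains at most one point of $Y$. \emph{Dyadic cubes} are the cubes of side at least $1$ obtained from $[0,L)^d$ by repeated bisection. A $j$-flat $\Pi$ meets $O((\ell/h)^j)$ of the subcubes of side $h$ in a dyadic cube $Z$ of side $\ell$. Hence
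\begin{equation}\label{eq:flat}
|Y\cap\Pi\cap Z|\lesssim\ell^j.
\end{equation}

Following \cite{ET}, we call $\Pi$ \emph{nondegenerate in $Z$} if $Y\cap\Pi\cap Z$ is nonempty and no $(j-1)$-flat in $\Pi$ contains more than half of it. We omit $Z$ when $Z=[0,L)^d$. A degenerate flat that meets $Y\cap Z$ contains a nondegenerate flat of smaller dimension with at least $2^{-d}$ of its points. Bounds of the next type go back to \cite{ST,SV}. We need one without logarithmic loss.

\begin{lemma}\label{lem:count}
Let $Z$ be a dyadic cube of side $\ell$, let $0\le j<d$, and let $T>0$. Then $\sum_\Pi|Y\cap\Pi\cap Z|\lesssim\ell^dT^d$, where $\Pi$ runs over the $j$-flats that are nondegenerate in $Z$ and satisfy $|Y\cap\Pi\cap Z|\ge\ell^j/T$.
\end{lemma}
\begin{proof}
By \eqref{eq:flat} we may assume $T\ge1$. The case $j=0$ is clear, and we use induction on $j$. Put $\ell_0=T^{1/j}$. The \emph{stopping cubes} of $\Pi$ are the maximal dyadic subcubes of $Z$ that meet $Y\cap\Pi$ and in which $\Pi$ is degenerate. They cover $Y\cap\Pi\cap Z$, and $\Pi$ is nondegenerate in their parents. We count pairs $(y,\Pi)$ with $y\in Y\cap\Pi\cap Z$.

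If the stopping cube of $y$ has side at most $\ell_0$, then $\Pi$ is spanned by $y$ and $j$ points of $Y$ within $O(\ell_0)$ of $y$. There are $O(\ell^d\ell_0^{dj})=O(\ell^dT^d)$ such pairs.

For a side $h>\ell_0$, put $w=(\ell_0/h)^{1/(4d)}$ and $k=cwh^j/T=cw(h/\ell_0)^j\gtrsim1$. Call a stopping cube of side $h$ light if it has fewer than $k$ points of $Y\cap\Pi$. Since $\sum_hw\lesssim1$, the light cubes contain at most $\ell^j/(2T)$ points of $Y\cap\Pi$ when $c$ is small. So we may ignore them.

Fix a cube $Z'$ of side $h>\ell_0$, and consider the $\Pi$ for which it is a stopping cube and is not light. Each contains an $i$-flat $\Pi'$ with $i<j$, nondegenerate in $Z'$, that has at least $2^{-d}$ of the points of $Y\cap\Pi\cap Z'$. By induction, $\sum_{\Pi'}|Y\cap\Pi'\cap Z'|\lesssim h^d(h^i/k)^d$. Moreover, $\Pi$ is spanned by $\Pi'$ and $j-i$ points in the parent of $Z'$ in at least $(k/2)^{j-i}$ ways. So each $\Pi'$ lies in $O((h^d/k)^{j-i})$ such $\Pi$. The contribution of $Z'$ is therefore
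\[
\lesssim h^d(h^j/k)^dk^{-1}\lesssim h^dT^dw^{-d-1}\ell_0/h\le h^dT^d(\ell_0/h)^{1/2}.
\]
Summing over $Z'$ and $h$ completes the proof.
\end{proof}

In particular, the nondegenerate $j$-flats with at least $k$ points of $Y$ satisfy
\begin{equation}\label{eq:rich}
\sum_\Pi|Y\cap\Pi|\lesssim R^{d(j+1)}k^{-d},\qquad \#\{\Pi\}\lesssim R^{d(j+1)}k^{-d-1}.
\end{equation}

\begin{corollary}\label{cor:planes}
For fixed $c>0$, the normal vectors of the degenerate hyperplanes with at least $cR^{d-2}$ points of $Y$ lie in $O(R^2)$ two-dimensional subspaces.
\end{corollary}
\begin{proof}
By \eqref{eq:flat}, such a hyperplane contains a nondegenerate $(d-2)$-flat with $\gtrsim R^{d-2}$ points. By \eqref{eq:rich} there are $O(R^2)$ of these flats.
\end{proof}

\begin{lemma}\label{lem:orth}
Let $M\ge1$. There are $O(n^4(M^{-1}+R^{-d/2}))$ quadruples $(p_1,\dots,p_4)\in Y^4$ for which the flat $\Pi$ through $p_1$ orthogonal to all $p_i-p_1$ contains more than $MR^{d-6}$ points of $Y$.
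\end{lemma}
\begin{proof}
Only $O(n^3R^2)$ quadruples are affinely dependent. Each of the others spans a $3$-flat $\Sigma$. If $\Sigma$ has between $k$ and $2k$ points of $Y$, then it is spanned by a nondegenerate $i$-flat with $\gtrsim k$ points and $3-i$ further points. By \eqref{eq:rich} there are $O(n^4k^{-d-1})$ such $\Sigma$. Hence $O(n^4/M)$ quadruples have $|Y\cap\Sigma|>M$.

Consider the remaining quadruples. The pair $(p_1,\Pi)$ determines $\Sigma$, so it determines the quadruple up to $M^3$ choices. By \eqref{eq:rich}, there are $O(n^4M^{-d})$ such pairs with $\Pi$ nondegenerate. A degenerate $\Pi$ contains a nondegenerate flat $\Pi'$ of dimension between $d-6$ and $d-4$ with $\gtrsim R^{d-6}$ points. There are $O(R^{2d+6})$ such $\Pi'$. Each is orthogonal to $O(nR^{18})$ quadruples, and $R^{3d+24}\le R^{4d-d/2}$.
\end{proof}

\section{Bisectors and their multiplicities}

Put $\hat p=(p,\|p\|^2)$, and let $\pi:\R^{d+1}\to\R^d$ be the projection. If $p\ne q$ and $\hat q-\hat p=u=(v,t)$, then the bisector $H_{pq}$ is $\{x\mid2\ip xv=t\}$. So bisectors correspond to the lines $\R u$. Let $r(u)$ be the number of pairs $(p,q)\in Y^2$ with $\hat q-\hat p=u$.

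We use the Balog--Szemer\'edi--Gowers and Pl\"unnecke--Ruzsa theorems \cite[\S2.5, \S6.5]{TV}. The latter says that $|S+S|\le\beta|S|$ implies $|iS-jS|\le\beta^{i+j}|S|$. Together they give the following. Let $\beta,\beta'\ge1$, and suppose that at least $|U|^2/\beta$ pairs from $U$ have their sum in a set of size at most $\beta'|U|$. Then some $U'\subset U$ satisfies
\begin{equation}\label{eq:bsg}
|U'|\ge|U|/(6\beta),\qquad|iU'-jU'|\le(2\beta\beta')^{C_0(i+j)}|U'|\quad\text{for all }i,j.
\end{equation}

\begin{lemma}\label{lem:lines}
Let $S,S'\subset\R^{d+1}$ be finite. Suppose that $0<\|\pi u\|\lesssim R$ for $u\in S$, and that every line through $0$ has $O(R^3)$ points of $S$. Suppose also that, for every $\tau\ge1$, at least $\delta(R/\tau)^d$ balls of radius $\tau$ are needed to cover $\pi(S')$. Then, for $k\ge2$, the lines through $0$ with at least $k$ points of $S$ contain $O(\delta^{-1}k^{1-d/3}|S-S+S'|)$ points of $S$.
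\end{lemma}
\begin{proof}
Let $k\le h\lesssim R^3$ and $\tau=CRh^{-1/3}\ge1$. A line with between $h$ and $2h$ points of $S$ contains a nonzero $w\in S-S$ with $\|\pi w\|\lesssim R/h$, so that $\|\pi w\|<\tau/2$. Choose $\gtrsim\delta h^{d/3}$ points $u\in S'$ whose projections are at least $\tau$ apart. All the sums $w+u$ are distinct. So there are $O(\delta^{-1}h^{-d/3}|S-S+S'|)$ such lines. Now sum over $h=2^ik$.
\end{proof}

\begin{proposition}\label{prop:U}
There is $U\subset\R^{d+1}$ with $|U+U|\lesssim|U|\asymp R^{d+2}$ and $r(u)\asymp R^{d-2}$ for all $u\in U$.
\end{proposition}
\begin{proof}
\emph{Step 1.} Around each of its points, $Y$ lies on at most $s+1$ spheres. By the Cauchy--Schwarz inequality,
\[\sum_{p\ne q}|Y\cap H_{pq}|\gtrsim n^2R^{d-2}.\]
Bisectors with fewer than $cR^{d-2}$ points contribute at most half of this for small $c$. By Corollary~\ref{cor:planes}, the other degenerate bisectors come from $O(nR^4)$ pairs, so their contribution is negligible. For powers of two $a\gtrsim1$ and $b$, let $E$ be the set of pairs $(p,q)$ such that $H_{pq}$ is nondegenerate and
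\[
a\le|Y\cap H_{pq}|/R^{d-2}<2a,\qquad b^{-1}\le r(\hat q-\hat p)/R^{d-2}<2b^{-1}.
\]
Put $\alpha=|E|/n^2$ and $\Lambda=\max(2,a,b,b^{-1})$. Pigeonholing with the summable weights $(1+|\log a|)^{-2}(1+|\log b|)^{-2}$, we can choose $a,b$ so that
\begin{equation}\label{eq:alpha}
\alpha\gtrsim a^{-1}(\log\Lambda)^{-4}.
\end{equation}
Here $a\lesssim R$ and $\log\Lambda\lesssim\log R$, so $\alpha\gtrsim R^{-2}$. Let $U_0=\{\hat q-\hat p\mid(p,q)\in E\}$. Then $U_0=-U_0$ and $|U_0|\asymp\alpha bR^{d+2}$. By \eqref{eq:rich}, $U_0$ lies on $N_0\lesssim R^{d+2}a^{-d-1}$ lines through $0$. Each line has at most $2s$ points of $U_0$, since $\|\pi u\|\in A(Y)$.

\emph{Step 2.} The graph $E$ has at least $\alpha^4n^4$ closed walks $(p_1,p_2,p_3,p_4)$. Put $u_i=\hat p_{i+1}-\hat p_i$, with indices modulo $4$. Apply Lemma~\ref{lem:orth} with $M=C\alpha^{-4}$. At least half of the walks are \emph{regular}, meaning that their flat $\Pi$ has at most $MR^{d-6}$ points of $Y$. Two walks with the same $(u_1,u_2,u_3)$ differ by a translation orthogonal to all $p_i-p_1$. So at most $MR^{d-6}$ regular walks share this triple.

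Let $\mathcal D$ be the set of vectors with at least $\theta=c\alpha^8b^{-2}R^{d+2}$ representations in $U_0+U_0$. Since $u_1+u_3=-u_2-u_4$, at most $|U_0|^2\theta MR^{d-6}\le\alpha^4n^4/4$ regular walks have $u_1+u_3\notin\mathcal D$. Each pair $(u_1,u_3)$ belongs to $O(b^{-2}R^{2d-4})$ walks. Hence $\gtrsim\alpha^2|U_0|^2$ pairs from $U_0$ have their sum in $\mathcal D$. Also $|\mathcal D|\le|U_0|^2/\theta\lesssim\alpha^{-7}b^3|U_0|$. By \eqref{eq:bsg} and \eqref{eq:alpha}, some $U\subset U_0$ satisfies
\[
|U|\gtrsim\alpha^2|U_0|,\qquad|U-U+U|\lesssim\Lambda^{C_0}|U|.
\]
Since $\mathcal D\ne\emptyset$, we also have $\theta\le|U_0|$, and so $b\gtrsim\alpha^3$.

\emph{Step 3.} It remains to prove $\Lambda\lesssim1$. At least half of $U$ lies on lines through $0$ with at least $k_0=|U|/(2N_0)$ points of $U$. Put $b'=\max(1,b)$. From $b\gtrsim\alpha^3b'$ and \eqref{eq:alpha} we get
\[
k_0\gtrsim\alpha^3ba^{d+1}\gtrsim b'a^{d-5}(\log\Lambda)^{-24},\qquad\Lambda\lesssim b'a^3(\log\Lambda)^{12}.
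\]
Hence $k_0\gtrsim\Lambda^{1/2}$, and we may assume $k_0\ge2$. There are $\gtrsim\alpha^3n^2$ pairs with $\hat q-\hat p\in U$, while a ball of radius $\tau\ge1$ contains $q-p$ for $O(n\tau^d)$ pairs. So Lemma~\ref{lem:lines} applies with $S=S'=U$ and $\delta\asymp\alpha^3$. It gives $k_0^{d/3-1}\lesssim\Lambda^{C_0+6}$. Since $C_0$ is absolute, this forces $\Lambda\lesssim1$ when $d$ is large.
\end{proof}

Put $V=\pi(U)$ and $W=\{t\mid(0,t)\in2U-2U\}$. Since $\sum_{u\in U}r(u)\gtrsim n^2$, there are $p_0\in Y$ and $Y_1\subset Y$ with $|Y_1|\gtrsim n$ and $\hat Y_1\subset\hat p_0+U$. Thus $Y_1\subset p_0+V$. If $w_0$ is the size of a largest fibre of $U\to V$, then $w_0|V+V|\le|3U|\lesssim w_0|V|$. So $|iV-jV|\lesssim|V|$ for fixed $i,j$.

\begin{proposition}\label{prop:V}
\begin{itemize}
\item[{\rm(1)}] We have $|V|\asymp n$, and $|kW|\lesssim R^2$ for each fixed $k$.
\item[{\rm(2)}] Let $Y_2\subset Y_1$ with $|Y_2|\gtrsim n$. Uniformly in $z\in X$, there are $\gtrsim n$ vectors $b\in Y_2-Y_2$ such that $2\ip zb=\ip ab$ for some $a\in Y_2+Y_2$.
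\end{itemize}
\end{proposition}
\begin{proof}
For $b\ne0$, let $M(b)$ be the number of values of $\ip yb$ with $y\in Y_1$. Adding points of $Y_1$ produces disjoint translates, which gives two bounds:
\begin{itemize}
\item[(i)] a hyperplane orthogonal to $b$ has $O(|V|/M(b))$ points of $V+V$;
\item[(ii)] a $j$-dimensional subspace has $O(|V|R^{j-d})$ points of $V-V$.
\end{itemize}
Since $|V|\lesssim R^{d+2}$, a line through $0$ has $O(R^3)$ points of $V-V$.

Fix a constant $C_1\ge1$, and let $M(b)\le\mu s$ with $\mu\le C_1$. Half of $Y_1$ lies on hyperplanes orthogonal to $b$ with $\gtrsim R^{d-2}/\mu$ points each. If one of these is degenerate, then $b$ lies in one of the subspaces of Corollary~\ref{cor:planes}. By (ii) they contain $O(|V|R^{4-d})$ points of $V-V$. Otherwise the direction of $b$ contributes $\gtrsim n$ to the sum in \eqref{eq:rich}, so there are $O(\mu^dR^d)$ such directions. By Lemma~\ref{lem:lines} with $S'=Y_1$, these directions carry $O(k\mu^dR^d+|V|k^{-2})$ points of $V-V$ for any $k\ge2$. Take $k=t/\mu$ with $t\ge2C_1$, and sum over dyadic $\mu$. For $\mu_0\le C_1$ we obtain
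\begin{equation}\label{eq:M}
\sum_{\substack{0\ne b\in V-V\\M(b)\le\mu_0s}}\frac1{M(b)}\lesssim\frac{\mu_0}s\bigl(tR^d+|V|t^{-2}\bigr)+|V|R^{4-d},
\end{equation}
with a constant independent of $t$ and $\mu_0$.

(1) The set $V$ lies on $s$ spheres centred at $0$. So there are $\gtrsim|V|^2/s$ pairs $v\ne v'$ in $V$ with $\ip{v+v'}{v-v'}=0$. By (i), $\sum_{0\ne b\in V-V}1/M(b)\gtrsim|V|/s$. The terms with $M(b)>C_1s$ give at most half of this if $C_1$ is large. Then \eqref{eq:M}, with $\mu_0=C_1$ and $t$ a large constant, gives $|V|\lesssim R^d$. Finally, $|kW||V|\le|(2k+1)U-2kU|\lesssim R^{d+2}$.

(2) There are $\gtrsim n^2/s$ pairs $y\ne y'$ in $Y_2$ equidistant from $z$. For them, $a=y+y'$ and $b=y-y'$ satisfy $\ip ab=2\ip zb$. By (i), the vectors $b$ that occur have $\sum1/M(b)\gtrsim n/s$. By \eqref{eq:M}, those with $M(b)\le\mu_0s$ give at most half of this when $\mu_0$ is a small constant. So $\gtrsim n$ vectors $b$ occur.
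\end{proof}

\section{Progressions and their multipliers}

A \emph{progression of rank $r$} is a set $P=\ev(\Z^r\cap D)$, where $\ev:\R^r\to\R^d$ is linear and $D=\prod[-N_i,N_i]$ with positive integers $N_i$. It is \emph{proper} if $\ev$ is injective on $\Z^r\cap D$.

\begin{lemma}\label{lem:gen}
Let $S\subset\Z^r\cap2D$ with $|S|\ge\delta\vol D$, and let all $N_i$ be large in terms of $r$ and $\delta$. Then $q\cdot(\Z^r\cap D)\subset kS-kS$ for positive integers $q,k$ depending only on $r$ and $\delta$.
\end{lemma}
\begin{proof}
S\'ark\"ozy \cite{Sa} proved that if $J\subset\{1,\dots,N\}$ has density at least $\delta'$ and $N$ is large, then a sumset $lJ$ contains an arithmetic progression of $N$ terms with difference $h$, where $l$ and $h$ are bounded in terms of $\delta'$. Apply this to a most populated line in each coordinate direction. Take differences, pass to a common multiple of the possible $h$, and add the results.
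\end{proof}

By Freiman's theorem \cite[Chapter 5]{TV}, $V$ lies in a translate of a progression of bounded rank with $\vol D\lesssim n$. Choose $r$ least such that, along some subsequence, a set $Y_2\subset Y_1$ with $|Y_2|\gtrsim n$ lies in a translate of a progression $P$ of rank $r$ with $\vol D\lesssim n$. Pass to this subsequence. Translating $X$ and doubling $D$, we may assume $0\in Y_2\subset P$.

All $N_i$ tend to infinity, since otherwise a slice of $P$ would have smaller rank. Moreover,
\begin{equation}\label{eq:proper}
tP\text{ is proper for every fixed }t.
\end{equation}
Indeed, an improper progression of rank $r\ge2$ lies in a translate of a proper one of smaller rank and comparable size \cite[Theorem 3.40]{TV}.

Lemma~\ref{lem:gen} applied to $Y_2$ shows that $P$ has diameter $O(R)$. A slab of width $h\ge1$ contains $O(hR^{d-1})$ points of $Y$. Hence the symmetric convex set $\ev(D)$ contains a ball of radius $cR$ about $0$.

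\begin{lemma}\label{lem:inner}
Let $W_*=\{\ip xy\mid x,y\in P\}$. For fixed $l$ and $C$, the set $lW_*\cap[-CR,CR]$ has $O(R)$ elements.
\end{lemma}
\begin{proof}
Since $|Y_2+Y_2|\lesssim n$, the set $Y_2$ contains $\gtrsim n^3$ parallelograms $y,y+a,y+b,y+a+b$. The alternating sum of their lifts is $(0,2\ip ab)$, so $2\ip ab\in W$. This holds for $\gtrsim n^2$ pairs $(a,b)\in(2P)^2$. Applying Lemma~\ref{lem:gen} first in $b$ and then in $a$ gives $q\cdot W_*\subset kW$ with bounded $q,k$. Hence $|(l+1)W_*|\lesssim R^2$.

Choose $a\in Y_2$ with $\|a\|\gtrsim R$. By the slab bound, the numbers $\ip ya$ with $y\in Y_2$ include $\gtrsim R$ that are $3CR$ apart. The translates of $lW_*\cap[-CR,CR]$ by them are disjoint subsets of $(l+1)W_*$.
\end{proof}

\begin{lemma}\label{lem:basis}
Let $D_1=\{x\in D\mid\|\ev x\|\le1\}$. Then $\Z^r$ has a basis $e_1,\dots,e_r$ in $CD_1$, and $D_1\subset C\operatorname{conv}(\pm e_1,\dots,\pm e_r)$.
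\end{lemma}
\begin{proof}
The box $D$ is covered by $O(R^d)$ translates of $2D_1$, so $\vol D_1\gtrsim1$. Since $|P+Y_2|\lesssim n$, the unit ball contains $O(1)$ points of $P$. Thus $D_1$ has $O(1)$ lattice points, and its first successive minimum is $\gtrsim1$. By Minkowski's second theorem, $\vol D_1$ and all the successive minima are $\asymp1$. This gives the basis. The inclusion follows from Cramer's rule and $\vol(CD_1)\lesssim1$.
\end{proof}

Call $v$ \emph{short} if $v\in kP$ with $k\lesssim1$ and $\|v\|\lesssim1$. The vectors $\ev e_i$ are short. Since $\ev(D_1)$ contains the unit ball, we can choose $v_1,\dots,v_d$ among them with determinant $\asymp1$ in absolute value. Let $v_1^*,\dots,v_d^*$ be the dual basis. Call a linear map $T$ of $\R^d$ a \emph{multiplier} if $T(q\cdot P)\subset kP$ for bounded positive integers $q,k$. Sums and products of multipliers are multipliers.

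\begin{lemma}\label{lem:mult}
Let $v=\sum c_iv_i$ be short. Then the maps $T_{v,j}(x)=\ip xvv_j^*$ and the scalars $c_i$ are multipliers. Each $c_i$ belongs to a finite set of algebraic numbers independent of $s$.
\end{lemma}
\begin{proof}
For suitable $l$ and $C$, the set $B=lW_*\cap[-CR,CR]$ contains $\ip xv$ and all $\ip x{v_i}$ for $x\in P$. By Lemma~\ref{lem:inner}, $|B-B|\lesssim R$. The coordinates $\ip x{v_i}$ embed $P$ in $B^d$. So some line parallel to $v_j^*$ contains $\gtrsim R$ points of $P$. Their $j$-th coordinates form a set $B_j\subset B$ with $(B_j-B_j)v_j^*\subset2P$. Average over the values of $\ip xv-\beta$, where $x\in P$ and $\beta\in B_j$. This gives $S\subset P$ with $|S|\gtrsim n$ on which $\ip xv$ lies in one translate of $B_j$. Then $T_{v,j}(S-S)\subset2P$, and $T_{v,j}$ is a multiplier by Lemma~\ref{lem:gen}. So is $c_iI=\sum_jT_{v,j}T_{v_j,i}$.

Thus multiplication by $qc_i$ maps $P$ into $kP$. By \eqref{eq:proper}, it lifts to an integer matrix $\mathbf M$ with
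\begin{equation}\label{eq:lift}
\mathbf MD\subset kD,\qquad\ev\circ\,\mathbf M=qc_i\ev.
\end{equation}
The eigenvalues of $\mathbf M$ have modulus at most $k$, and $qc_i$ is one of them. So it is a root of one of finitely many integer polynomials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
Apply Lemma~\ref{lem:mult} to the vectors $\ev e_i$ and to $qT_{v_1,j}v_1=q\|v_1\|^2v_j^*$, which are short for a suitable $q$. Along a subsequence, their coordinates in the basis $(v_i)$ are constant. Let $F\subset\R$ be the number field they generate. The coordinates of the $v_j^*$ form the inverse of the Gram matrix of $(v_i)$. So, after rescaling to $\|v_1\|=1$, this Gram matrix is a fixed matrix over $F$.

In the bases $(e_i)$ and $(v_i)$, the map $\ev:\Q^r\to F^d$ is fixed. It is injective by \eqref{eq:proper}. Its image contains the $v_i$ and is stable under the generators of $F$, so it is onto. Hence $\R^r=(F\otimes\R)^d$, and $\ev$ is the projection to the given real place. By \eqref{eq:lift}, each fixed element of $F\otimes\R$ maps $D$ into a bounded multiple of $D$. Take the idempotent that kills the given real place and preserves the others. It maps $D$ into $CD\cap\ker\ev\subset CD_1$, which is bounded by Lemma~\ref{lem:basis}.

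Thus the coordinates of the points of $P$ lie in a fixed fractional ideal, have size $O(R)$, and have all other conjugates $O(1)$. The same holds for the elements of $W_*$, with $O(R^2)$ in place of $O(R)$.

Let $z\in X$. By Proposition~\ref{prop:V}(2) and Lemma~\ref{lem:gen}, there are bounded $q,k$ with $q\ip zb\in kW_*$ for all $b\in P$. Since $\ev(D)$ contains a ball of radius $cR$, this gives $\|z\|\lesssim R$. Since the $v_i$ are short, it also shows that the coordinates of $z$ lie in a fixed fractional ideal and have all other conjugates $O(1)$.

Finally, diagonalize the Gram matrix over $F$ and clear denominators. By Dirichlet's theorem, $\cO$ has a unit of size $\asymp R^{1/g-1}$ whose other conjugates have size $\asymp R^{1/g}$. Multiplying $X$ by this unit gives the stated box.
\end{proof}

\section{Measurable sets and their distances}

In this section all constants are absolute, and $o(1)$ refers to $d\to\infty$. For a bounded integrable function $\varphi\ge0$ on $\R^d$, put
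\[\Far(\varphi,\tau)=\iint_{\|x-y\|>\tau}\varphi(x)\varphi(y)\,dx\,dy.\]
Let $m_\varphi(r)$ be the mass of its symmetric decreasing rearrangement outside the ball of radius $r$. By the Riesz inequality \cite[Theorem 3.7]{LL}, rearrangement does not increase $\Far$. Suppose that $0<\lambda\le1$ and $(r_1+r_2)^2-2\lambda r_1r_2\ge\tau^2$. Counting the pairs for which the angle between $x$ and $-y$ has cosine at least $1-\lambda$, we get
\begin{equation}\label{eq:far}
\Far(\varphi,\tau)\ge d^{-1}(2\lambda-\lambda^2)^{(d-1)/2}\,m_\varphi(r_1)\,m_\varphi(r_2).
\end{equation}
If $\mu$ is a probability measure whose support has diameter at most $h$, then
\begin{equation}\label{eq:smooth}
\Far(\varphi*\mu,\tau+h)\le\Far(\varphi,\tau).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:iso}]
By scaling, it suffices to rule out $\vol\Omega=m:=\omega_d2^{-d}$ with $|\cA|<1$. Let $f=1_\Omega$, let $\hat f(\xi)=\int f(x)e^{-i\ip x\xi}dx$, and let $d\rho=(2\pi)^{-d}|\hat f|^2d\xi$. This measure has mass $m$. In terms of Bessel functions, put
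\[\Psi_\mu(t,\xi)=(2\sqrt t/\|\xi\|)^\mu J_\mu(\sqrt t\|\xi\|).\]
Then $\partial_t\Psi_\mu=\Psi_{\mu-1}$, and $|\Psi_\mu|\le t^\mu/\Gamma(\mu+1)$ for $\mu\ge-\frac12$. The image of $f(x)f(y)\,dx\,dy$ under $\|x-y\|^2$ has mass $m^2$ and density
\[G(t)=\pi^{d/2}\int\Psi_{d/2-1}(t,\xi)\,d\rho(\xi).\]
Put $k=\lfloor(d-1)/2\rfloor$ and $\mu=d/2-1-k\in\{0,-\frac12\}$. Then $G\in C^k(0,\infty)$.

Let $Z$ be the set of $t\ge0$ where $G,G',\dots,G^{(k-1)}$ all vanish. It contains $0$ and, by Rolle's theorem, every non-isolated zero of $G$. So the components $I$ of $(0,\infty)\setminus Z$ have total length at most $|\cA|<1$. Let $P_I$ be the monic Legendre polynomial of degree $k$ on $I$, so that $|P_I|\le(2k+1)(|I|/4)^k$ on $I$. Integration by parts gives
\begin{equation}\label{eq:parts}
\int_IG=\frac{(-1)^k\pi^{d/2}}{k!}\int\!\!\int_IP_I(t)\Psi_\mu(t,\xi)\,dt\,d\rho(\xi).
\end{equation}

\emph{Step 1: one component dominates.} We have $\pi^{d/2}4^{-k}/k!\le2dm$. So \eqref{eq:parts} gives $\int_IG\le Cd^2m^2|I|^{d/2}$. Let $(b,b+w)$ be a longest component, and put $\varepsilon=1-w>0$. Summing over $I$ gives $1\le Cd^2w^{d/2-1}$, so $\varepsilon=o(1)$. The other components have total length less than $\varepsilon$. Their total mass is at most $\eta m^2$, where $\eta=Cd^2\varepsilon^{d/2}$. Note that $\eta^{1/d}=o(1)$.

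\emph{Step 2: $b=0$.} Suppose $b>0$. Some ball of radius $\sqrt{b+1}$ contains half of $\Omega$. It can be partitioned into $(5\sqrt{1+1/b})^d$ sets of diameter at most $\sqrt b$. Hence $\eta\ge\frac14(5\sqrt{1+1/b})^{-d}$, and $b=o(1)$. Since $G(b)=0$, the continuous function $z\mapsto\vol(\Omega\cap(\Omega+z))$ vanishes for $\|z\|=\sqrt b$.

For a prime $p$, Frankl and Wilson \cite{FW} proved that a family of $(2p-1)$-subsets of a $(4p-1)$-set, no two meeting in exactly $p-1$ elements, has at most $\binom{4p-1}{p-1}$ members. Take $4p=(1-o(1))d$ and rescale the incidence vectors of all $(2p-1)$-subsets. This gives a finite set of diameter at most $\sqrt{2b}$ in which every subset avoiding the distance $\sqrt b$ has density at most $1.1^{-d}$. Let $\varphi$ be the convolution of $f$ with the uniform measure on this set. Then $\varphi\le1.1^{-d}$ almost everywhere, so $m_\varphi(0.54)\ge m/2$. By \eqref{eq:far} with $\lambda=0.1$, we get $\Far(\varphi,1.04)\ge c^dm^2$. By \eqref{eq:smooth}, $\Far(\varphi,1.04)\le\Far(f,\sqrt{b+w})\le\eta m^2$. This is a contradiction.

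\emph{Step 3: the remaining components.} They all lie in $(\frac12,\infty)$. There the usual Bessel estimates give $|\Psi_{\mu-j}(t,\xi)|\le C(1+\|\xi\|)^{j-\mu-1/2}$ for $j=0,3$. Since $P_I$ is orthogonal to quadratic polynomials, the inner integral in \eqref{eq:parts} has absolute value at most
\[
Cd\,4^{-k}|I|^{k+1}\min\bigl(\sup_I|\Psi_\mu|,|I|^3\sup_I|\Psi_{\mu-3}|\bigr)
\le Cd\,4^{-k}|I|^{(d+1)/2}\min\bigl(1,\varepsilon^2(1+\|\xi\|)^2\bigr).
\]
Put $\mathcal E=\int\min(1,\varepsilon^2\|\xi\|^2)\,d\rho>0$. The unit ball has $\rho$-mass at most $(2\pi)^{-d}\omega_dm^2\le m/2$. So the last minimum has $\rho$-integral at most $8\mathcal E$. Summing over $I$ gives
\begin{equation}\label{eq:upper}
\Far(f,\sqrt w)\le Cd^2m\,\varepsilon^{(d+1)/2}\mathcal E.
\end{equation}

Now let $\varphi$ be the convolution of $f$ with the uniform measure on a cube of diameter $\varepsilon/50$. Then $0\le\varphi\le1$, and Plancherel's theorem gives $\int\varphi(1-\varphi)\ge cd^{-2}\mathcal E$. The ball of radius $\frac12$ has volume $m=\int\varphi$, so $\int\varphi(1-\varphi)\le2m_\varphi(\frac12)$. With $\delta=0.48\varepsilon$ we also have $m_\varphi(\frac{1-\delta}2)\ge\delta m$. Apply \eqref{eq:far} with these two radii, $\lambda=2\delta$ and $\tau=1-\delta$. Since $\sqrt w\le1-\delta-\varepsilon/50$, inequality \eqref{eq:smooth} yields
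\[
\Far(f,\sqrt w)\ge\Far(\varphi,1-\delta)\ge cd^{-3}m\,\varepsilon(1.9\varepsilon)^{(d-1)/2}\mathcal E.
\]
This contradicts \eqref{eq:upper} for large $d$.
\end{proof}

Let $F,a_1,\dots,a_d$ be as in Theorem~\ref{thm:structure}, and put $Q(x)=\sum a_ix_i^2$. On a completion $F_v$ we use the normalized absolute value $|\cdot|_v$. We use Lebesgue measure on $\R$, twice Lebesgue measure on $\mathbb C$, and the Haar measure with $|\cO_v|=1$ at finite places. These measures are self-dual for $e^{2\pi it}$, for $e^{2\pi i(t+\bar t)}$, and for a character of conductor $\cO_v$, respectively. On $F_v^d$ we use $|\prod2a_i|_v^{1/2}$ times the product measure.

All sets below are Borel. We say that $\cA$ \emph{carries} a pair of bounded sets $(\Omega_1,\Omega_2)$ if $Q(x-y)\in\cA$ for almost all $(x,y)\in\Omega_1\times\Omega_2$. At the given real place, Theorem~\ref{thm:iso} says that if $\cA$ carries $(\Omega,\Omega)$, then
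\begin{equation}\label{eq:real}
|\cA|\ge\kappa_d^{-2/d}|\Omega|^{2/d}.
\end{equation}

\begin{lemma}\label{lem:local}
Let $d\ge d_0$. At every place, if $\cA$ carries $(\Omega_1,\Omega_2)$, then $|\cA|\ge(|\Omega_1||\Omega_2|)^{1/d}$.
\end{lemma}
\begin{proof}
Put $m=(|\Omega_1||\Omega_2|)^{1/2}>0$. Let $\nu$ be the distribution of $Q(x-y)$ for uniform $x\in\Omega_1$ and $y\in\Omega_2$. Expand $Q(x-y)$ and apply Plancherel's theorem to the cross term. This gives
\begin{equation}\label{eq:decay}
|\hat\nu(\xi)|\le\min(1,|\xi|_v^{-d/2}/m),
\end{equation}
so $\nu$ has a continuous density. Replacing $Q$ by $tQ$ multiplies $m$ by $|t|_v^{d/2}$ and $|\cA|$ by $|t|_v$.

Let $v$ be archimedean. We may assume $m=1$. Suppose $|\cA|<1$. By \eqref{eq:decay}, the density is $C^{40}$, and its $40$th derivative in any direction is at most $13(4\pi)^{40}$. At almost every zero of the density, these derivatives and all lower ones vanish. Every point is within distance $1$ of such a zero. So the density is at most $13(4\pi)^{40}/40!<1$ by Taylor's theorem. Then $\nu$ has mass less than $1$, a contradiction.

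Let $v$ be finite, with residue field of size $q$. We may assume $q^{-d/4}\le m<q^{d/4}$. The density differs from its averages over the cosets of $\cO_v$ by at most
\[\sum_{j\ge1}q^{j-jd/2}/m\le\min(1/8,1/m).\]
Call a coset heavy if the average exceeds $1/8$. Heavy cosets lie in $\cA$ up to a null set, and on the others the density is at most $1/4$. If $h$ cosets are heavy and the others have total mass $\eta$, then $|\cA|\ge h+4\eta$. For $h\ne1$ this gives $|\cA|\ge2$. For $h=1$ we have $1-2\eta\le|\hat\nu(1)|\le1/m$, so $|\cA|\ge\max(1,3-2/m)$. In both cases $|\cA|\ge m^{2/d}$, provided $m\le2^{d/2}$. If $m>2^{d/2}$, then $q>4$, and the density is at most $1/q+2/m\le m^{-2/d}$. Again $|\cA|\ge m^{2/d}$.
\end{proof}

Put $\G=(F\otimes\R)\times\prod_{v<\infty}\cO_v$. By the product formula, the product of our local measures on $\G^d$ is the $d$-th power of the measure on $\G$.

\begin{proposition}\label{prop:adelic}
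Let $d\ge d_0$. If $\Omega\subset\G^d$ is bounded and $\cA\subset\G$ carries $(\Omega,\Omega)$, then $|\Omega|\le\kappa_d|\cA|^{d/2}$.
\end{proposition}
\begin{proof}
We first combine finitely many places, by an argument of Borell--Brascamp--Lieb type \cite{BL}. Suppose the inequality of Lemma~\ref{lem:local} holds for a finite product $H$ of completions, and let $\cA\subset F_v\times H$ carry $(\Omega_1,\Omega_2)$. Let $f_i(x)$ and $h(t)$ be the measures of the fibres of $\Omega_i$ and $\cA$ over $x\in F_v^d$ and $t\in F_v$. Then $h(Q(x-y))\ge(f_1(x)f_2(y))^{1/d}$ almost everywhere.

Put $M_i=|\Omega_i|>0$. For $0<\theta<1$, define $\tau_i(\theta)$ by $\int\min(f_i,\tau_i)=\theta M_i$. Put $\mu_i=|\{f_i>\tau_i\}|$ and $\lambda=(\tau_1\tau_2)^{1/d}$. Then $\tau_i'=M_i/\mu_i$ almost everywhere, and $y_i:=\tau_i\mu_i/M_i\le\theta$. The set $\{h>\lambda\}$ carries the pair of sets $\{f_i>\tau_i\}$. So Lemma~\ref{lem:local} gives
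\[
|\cA|\ge\int_0^1(\mu_1\mu_2)^{1/d}\lambda'\,d\theta
=\int_0^1\frac{(M_1M_2y_1y_2)^{1/d}}d\Bigl(\frac1{y_1}+\frac1{y_2}\Bigr)d\theta
\ge(M_1M_2)^{1/d}\int_0^1\frac2d\,\theta^{2/d-1}d\theta.
\]
The last integral is $1$. By induction, the lemma holds for every finite product of completions. Add the given real place last, with $\Omega_1=\Omega_2$, and use \eqref{eq:real} in that step. This proves the proposition for finitely many places.

Now let $S$ be a finite set of places containing the infinite ones and the divisors of $2\prod a_i$. Put $H=\prod_{v\notin S}\cO_v$. For two subsets of $H^d$ of measure at least $\frac12$, the argument for \eqref{eq:decay} gives $|\hat\nu|\le2N\mathfrak q^{-d/2}$ at each character of conductor $\mathfrak q$. Hence
\[\|\nu\|_2^2\le1+\varepsilon_S,\qquad\varepsilon_S=4\sum_{\mathfrak q\ne\cO,\ \mathfrak q\text{ prime to }S}N\mathfrak q^{1-d}.\]
So a set carrying them has measure at least $(1+\varepsilon_S)^{-1}$. In the product over $S$, let $\Omega_S$ be the set of points over which the fibre of $\Omega$ has measure at least $\frac12$. Let $\cA_S$ be the set of points over which the fibre of $\cA$ has measure at least $(1+\varepsilon_S)^{-1}$. Then $\cA_S$ carries $(\Omega_S,\Omega_S)$, and $|\cA_S|\le(1+\varepsilon_S)|\cA|$. As $S$ grows, $\varepsilon_S\to0$, and $|\Omega_S|\to|\Omega|$ by martingale convergence.
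\end{proof}

\section{Distance sets contained in a number field box}

Let $\Delta$ and $\mathfrak d$ be the discriminant and the different of $F$. Constants may now depend on $F$, $Q$ and the constant in Theorem~\ref{thm:structure}.

\begin{theorem}\label{thm:box}
Let $d\ge d_0$, and let $X_s$ be subsets of the boxes in Theorem~\ref{thm:structure} with at most $s$ distances. Then $\limsup|X_s|/s^{d/2}\le\kappa_d|\Delta|^{-d/4}$.
\end{theorem}

Put $N=s^{1/(2g)}$, and fix a $\Z$-basis $w_1=1,w_2,\dots,w_g$ of $\cO$. We regard $X=X_s$ as a subset of $I^d$, where $I$ is the set of elements of $\cO$ with coefficients at most $CN$ in absolute value. The dual of $\cO$ is the torus $\mathbb T=(F\otimes\R)/\mathfrak d^{-1}$, through $\chi(\theta t)=e^{2\pi i\tr(\theta t)}$. Put
\[
S(\theta)=\sum_{x,y\in X}\chi(\theta Q(x-y)),\qquad
\mathfrak M(q,B)=\{\gamma+\beta/N^2\mid\gamma\in q^{-1}\mathfrak d^{-1}/\mathfrak d^{-1},\ \|\beta\|\le B\}.
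\]

\begin{lemma}\label{lem:minor}
We have $\int_{\mathbb T}|S|^2\lesssim N^{4gd-2g}$. For each $\delta>0$ there are $q,B$ such that, for large $N$, the integral over the complement of $\mathfrak M(q,B)$ is $O(\delta^2N^{4gd-2g})$.
\end{lemma}
\begin{proof}
Let $|I|\Theta(\theta)$ be the operator norm of the matrix $(\chi(\theta xy))_{x,y\in I}$. Then $\Theta\le1$, and $|S(\theta)|\lesssim N^{2gd}\prod_i\Theta(2a_i\theta)$. Bounding the operator norm by the Schatten $4$-norm gives
\begin{equation}\label{eq:weyl}
\Theta(\theta)^4\le\mathbb E_{x,x',y,y'\in I}\,\chi(\theta(x-x')(y-y')).
\end{equation}
So $\int\Theta^{16}$ is $O(N^{-8g})$ times the number of solutions of $\sum_{i=1}^4\xi_i\eta_i=0$ in $2I$.

Let $k(\xi_1,\xi_2)$ be the number of solutions of $\xi_1\eta_1+\xi_2\eta_2=0$ in $(4I)^2$. An $F$-line through $0$ with about $t\ge2$ points of $(4I)^2$ contains a nonzero integral point of size $O(Nt^{-1/g})$. So there are $O(N^{2g}/t^2)$ such lines, and a proportion $O(1/t)$ of the pairs $(\xi_1,\xi_2)$ has $k\ge t$. For fixed $\xi$ there are $O(N^{2g}\min(k(\xi_1,\xi_2),k(\xi_3,\xi_4)))$ solutions $\eta$, and this minimum has bounded mean. Hence $\int\Theta^{16}\lesssim N^{-2g}$. Multiplication by $2a_i$ preserves the measure on $\mathbb T$. So H\"older's inequality on the factors $i=1,\dots,8$ proves the first claim. It also bounds the integral over $\{\Theta(2a_d\theta)<\delta\}$ as required.

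Suppose $\Theta(\theta)\ge\delta$, and let constants depend on $\delta$. By \eqref{eq:weyl}, for $\gtrsim N^g$ elements $\xi\in2I$, all $\tr(\theta\xi w_j)$ are within $O(1/N)$ of integers. By Lemma~\ref{lem:gen} the same holds for all $\xi\in q\cdot I$. Taking $\xi=q,2q,\dots,\lfloor N\rfloor q$ shows that all $\tr(q\theta w_j)$ are within $O(N^{-2})$ of integers. Applied to $2a_d\theta$, this places $\{\Theta(2a_d\theta)\ge\delta\}$ in some $\mathfrak M(q',B)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
Embed $\cO$ in $\G$ by $\iota_N(x)=(x/N,x)$. The counting measure on $\iota_N(\cO)$, multiplied by $|\Delta|^{1/2}N^{-g}$, tends weakly to the measure on $\G$. Let $A=Q(X-X)$, so that $|A|\le s+1$. Along a subsequence realizing the upper limit, there are compactly supported functions $0\le f,\phi\le1$ with weak limits
\[
|\Delta|^{d/2}N^{-gd}\sum_{x\in X}\delta_{\iota_N(x)}\to f\,dx,\qquad
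|\Delta|^{1/2}N^{-2g}\sum_{t\in A}\delta_{\iota_{N^2}(t)}\to\phi\,dt.
\]
Let $\nu$ be the image of $f(x)f(y)\,dx\,dy$ under $Q(x-y)$. Let $\mathcal J\subset\G$ be a fixed large box in $F\otimes\R$ times $\prod\cO_v$, containing all the sets $\iota_{N^2}(A)$. Let $h_N$ be the indicator of $\{t\in\cO\setminus A\mid\iota_{N^2}(t)\in\mathcal J\}$. With the normalization used for $A$, it has the weak limit $h=1_{\mathcal J}-\phi\ge0$. Put $\hat h_N(\theta)=\sum_th_N(t)\chi(\theta t)$. Then
\[
\int_{\mathbb T}S\,\overline{\hat h_N}=\sum_{x,y\in X}h_N(Q(x-y))=0,\qquad\int_{\mathbb T}|\hat h_N|^2\lesssim N^{2g}.
\]

The dual of $\G$ is $(F\otimes\R)\times F/\mathfrak d^{-1}$. At $\theta=\gamma+\beta/N^2$, the quantities $N^{-2gd}S(\theta)$ and $N^{-2g}\hat h_N(\theta)$ converge boundedly to fixed positive multiples of $\hat\nu(\beta,\gamma)$ and $\hat h(\beta,\gamma)$. The first part of Lemma~\ref{lem:minor} therefore gives $\hat\nu\in L^2$. By the second part, the complement of a sufficiently large $\mathfrak M(q,B)$ contributes $O(\delta N^{2gd})$ to $\int S\overline{\hat h_N}$. Let $N\to\infty$, then enlarge $q$ and $B$, and then let $\delta\to0$. We obtain $\int\hat\nu\,\overline{\hat h}=0$, that is, $\int h\,d\nu=0$.

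Hence $\cA=\{\phi=1\}$ carries $(\Omega,\Omega)$, where $\Omega=\{f>0\}$. Moreover, $|\cA|\le\int\phi\le|\Delta|^{1/2}$. By Proposition~\ref{prop:adelic},
\[
\lim|X|/s^{d/2}=|\Delta|^{-d/2}\int f\le|\Delta|^{-d/2}|\Omega|\le\kappa_d|\Delta|^{-d/4}.\qedhere
\]
\end{proof}

It remains to deduce the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take an even lattice of determinant $\delta$. We can have $\delta=1$ when $8\mid d$, and $\delta=4$ for every $d$ by using $D_d$. Its points in a ball of radius $\sqrt{s/2}$ have squared distances in $\{2,4,\dots,2s\}$, and there are $(\delta^{-1/2}+o(1))\kappa_ds^{d/2}$ of them. Since $\kappa_d\ge(\pi/d)^{d/2}$, they form a $\sqrt d$-well-distributed set for large $s$. This proves the lower bounds.

Conversely, take any sequence $X_s\in\mathcal X_d^K(s)$ with $s\to\infty$ and $|X_s|\ge\frac13\kappa_ds^{d/2}$. Theorem~\ref{thm:structure} applies, with a larger $K$. By Theorem~\ref{thm:box}, a subsequence satisfies
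\[\tfrac13\kappa_d\le\limsup|X_s|/s^{d/2}\le\kappa_d|\Delta|^{-d/4}.\]
Since the sequence was arbitrary and $|\Delta|\ge1$, the upper bound in (1) follows. Every number field other than $\Q$ has $|\Delta|\ge3$, so $F=\Q$. Thus the subsequence satisfies the conclusion of (2) for one constant $C$. If (2) were false, counterexamples for $C=1,2,\dots$ would form a sequence with no such subsequence.
\end{proof}

\end{document}
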